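\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,mathtools,stmaryrd,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\BT}{\mathit{BT}}
\newcommand{\NF}{\mathit{NF}}
\newcommand{\Run}{\mathit{Run}}
\newcommand{\A}{\mathcal A}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ra}[1]{\langle #1\rangle}
\DeclareMathOperator{\sinc}{sinc}

\title[Taylor expansion and the moment problem for B\"ohm trees]{On the Taylor expansion of weighted $\lambda$-terms and the moment problem for their B\"ohm trees}
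\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine for which scalars the normal form of the Taylor expansion of a weighted $\lambda$-term is isomorphic to its B\"ohm tree.

First, we extend the commutation theorem of Olimpieri and Vaux Auclair to possibly infinite terms with weighted sums, over any commutative semiring, without uniformity and without fractions.

We then show that the normal form determines the B\"ohm tree exactly when a moment problem in one variable is determinate over the scalars. For finite sums this means that the semiring embeds in a field. The same condition characterizes the injectivity of Taylor expansion on algebraic $\lambda$-terms, which answers a question of Vaux.

Finally, we show that the isomorphism fails for nonnegative real weights, even for finite terms whose normal forms have finite coefficients, and we find the exact rate of growth of coefficients up to which it holds. We settle the same question for real and complex weights.
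\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quantitative semantics and choice}
Quantitative semantics reads programs as power series~\cite{Gir88}. Ehrhard and Regnier made this reading syntactic, by expanding a $\lambda$-term $M$ into an infinite linear combination $M^*$ of resource terms. Their commutation theorem~\cite{ER06,ER08} is the identity
\[ \BT(M)^*=\NF(M^*). \]
A B\"ohm tree of the pure calculus can be read off its expansion, so $\NF(M^*)$ and $\BT(M)$ carry the same information. Olimpieri and Vaux Auclair~\cite{OV22} extended this isomorphism to a calculus with a choice operator $\oplus$. Their resource terms record each choice with a marker, and this keeps the expansion uniform.

In quantitative models, however, a choice is a weighted sum and leaves no record. Three things then go wrong. The formula for the coefficients of normal forms, which rests on uniformity, fails. The sums defining $\NF(M^*)$ may diverge. And the expansion may lose information: over the booleans, $x(y+y')$ and $xy+x(y+y')$ have the same expansion. Vaux~\cite[Section~1.3]{Vau19} asked for sufficient conditions on the scalars under which Taylor expansion is injective.

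\subsection{Contributions}
We consider a calculus with both markers and weighted sums, whose terms may be infinite. Scalars range over a commutative semiring $S$ with a notion of summable family, and a term \emph{converges} if the sums defining $\NF(M^*)$ exist. All terms of~\cite{OV22} converge, and so do all terms over a complete semiring. We prove the following.
\begin{enumerate}[label=(\roman*)]
\item\label{c:comm} Every convergent term satisfies $\BT(M)^*=\NF(M^*)$ (Theorem~\ref{thm:comm}).
\item\label{c:iso} The normal form determines the B\"ohm tree of convergent terms iff discrete $S$-valued measures on $S$ are determined by their moments (Theorem~\ref{thm:iso}). For finite sums this holds iff $S$ is a subsemiring of a field, which is also necessary and sufficient for Taylor expansion to be injective on algebraic $\lambda$-terms (Theorem~\ref{thm:field}).
\item\label{c:real} Over $\R_+$, $\R$ and $\C$, convergence is not enough. Let $(g_n)$ be nondecreasing, and consider the terms for which the normalized coefficients of $n$ copies of an argument grow at most like $(Kg_n)^n$. Among them, the normal form determines the B\"ohm tree
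\[
\text{over $\R_+$ iff }\sum_n g_n^{-1/2}=\infty,\qquad
\text{over $\R$ iff }\sum_n g_n^{-1}=\infty,\qquad
\text{over $\C$ never}
\]
(Theorem~\ref{thm:real}). Over $\R_+$, for computable $(g_n)$, the counterexamples are finite terms with scalars $1$ and $\frac12$.
\end{enumerate}
The argument has four steps.
\begin{enumerate}[label={Step \arabic*:},align=left,ref=\arabic*]
\item\label{s:coef} For every resource term $s$, uniform or not, the coefficient of $t$ in $\NF(s)$ is $m(s)/m(t)$ times a number of rigid terms. Here $m$ is the usual multiplicity coefficient.
\item\label{s:bij} The rigid approximations of $M$ with a given normal form are in bijection with the ways of reaching that normal form by hereditary head reduction. This gives~\ref{c:comm}.
\item\label{s:mom} The coefficients of $\NF(M^*)$ are then the moments of measures in infinitely many variables, one measure for each shape of head normal form. Recovering $\BT(M)$ reduces to a moment problem in a single variable.
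\item\label{s:one} We solve the latter problem for each kind of scalars.
\end{enumerate}

\subsection{Scope and related works}
Beyond~\cite{OV22}, commutation is known for unweighted sums with coefficients in $[0,\infty]$~\cite{TAO17}, for the hereditarily determinable terms of the algebraic $\lambda$-calculus~\cite{Vau19}, for probabilistic terms~\cite{DL19}, and for deterministic $001$-infinitary terms~\cite{CV23,CV25}. These works assume that the scalars have fractions. Weighted denotational models are developed in~\cite{LMMP13,TAO18}.

Contribution~\ref{c:comm} is a common generalization of these commutation theorems, and its ingredients have precedents. Rigid approximants come from~\cite{TAO17,OV22}, and their compatibility with substitution and head reduction appears for supports in~\cite{Oli20}. Following head reduction through the expansion is the method of~\cite{Vau19}. Step~\ref{s:coef} develops an informal remark of~\cite[Section~5.2]{OV22}, according to which a multiset behaves as the sum of its orderings.

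Our main contributions are~\ref{c:iso} and~\ref{c:real}. The closest result we know is that of Dal Lago and Leventis~\cite{DL19}, who prove by a testing argument that Taylor expansion is injective on probabilistic B\"ohm trees. Their terms fall under the case $g_n=1$ of~\ref{c:real}. The analytic tools of Step~\ref{s:one} are classical: Carleman's theorem, and the counterexamples credited below. What is new is the reduction to these tools and the resulting classification.

Two limits should be kept in mind. For an arbitrary notion of summability, the necessity in~\ref{c:iso} uses terms with countable sums. And~\ref{c:real} is exact for classes of growth: it does not decide whether an individual term of faster growth is determined by its normal form.

\subsection{Structure of the paper}
Section~\ref{sec:facts} collects what we need on sums and moments. Section~\ref{sec:calc} introduces the calculus and its B\"ohm trees. Section~\ref{sec:taylor} defines Taylor expansion and carries out Step~\ref{s:coef}. Section~\ref{sec:comm} contains Step~\ref{s:bij} and the commutation theorem. Section~\ref{sec:iso} contains Step~\ref{s:mom} and the algebraic part of Step~\ref{s:one}. Section~\ref{sec:real} treats real and complex weights.

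\section{Some basic facts on sums and moments}\label{sec:facts}

Semirings are commutative, with $0\ne1$, and families are countable. A \emph{summation} on a semiring $S$ is a class of families, called \emph{summable}, each with a sum in $S$, such that:
\begin{enumerate}[label=(S\arabic*)]
\item finite families are summable, with their usual sum;
\item if a summable family is partitioned into nonempty blocks, then each block is summable, the family of the sums of the blocks is summable, and it has the same sum;
\item if $(c_i)_i$ and $(c'_j)_j$ are summable, so is $(c_ic'_j)_{i,j}$, and its sum is the product of their sums;
\item if $c\neq0$ and $(cc_i)_i$ is summable, so is $(c_i)_i$.
\end{enumerate}
The first three axioms are a variant of those of partial commutative rigs~\cite{TW26}. They imply that summable families can be reindexed and restricted, and that zero terms can be dropped from a sum. We use three kinds of examples:
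\begin{itemize}
\item the \emph{finite summation} on any semiring, where a family is summable iff its index set is finite;
\item \emph{complete} semirings, such as $[0,\infty]$, where every family is summable;
\item closed subsemirings of complete valued fields, with unconditional convergence. This means absolute convergence in $\R_+$, $\R$ and $\C$, and convergence of the terms to $0$ in the non-archimedean case.
\end{itemize}
From now on $S$ is a semiring with a summation.

Let $X$ be a countable set. For $v\in S^X$ and a finite multiset $\alpha=[\xi_1,\dots,\xi_n]$ on $X$, put $v^\alpha=v(\xi_1)\cdots v(\xi_n)$. A \emph{weighted family} in $S^X$ is a family $\mu=(c_i,v_i)_{i\in I}$, with $c_i\in S$ and $v_i\in S^X$, such that $(c_iv_i^\alpha)_i$ is summable for each $\alpha$. Its \emph{moments} are the sums $\sum_i c_iv_i^\alpha$, and its \emph{mass} at $v$ is $\mu(v)=\sum_{v_i=v}c_i$. When $X$ is a singleton we call $\mu$ \emph{scalar}, and its moments are the sums $\sum_ic_iv_i^n$ for $n\ge0$.

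We say that $S$ is \emph{determinate} if any two scalar weighted families with the same moments have the same masses.

\begin{lem}\label{lem:cancel}
If $S$ is determinate then its addition is cancellative.
\end{lem}
\begin{proof}
If $c+c''=c'+c''$ then $((c,0),(c'',1))$ and $((c',0),(c'',1))$ have the same moments. Comparing their masses at $0$ gives $c=c'$.
\end{proof}

A \emph{slice} of $\mu$ is a scalar family of the form $(c_iv_i^\alpha,v_i(\xi))_{i\in J}$, where $J\subseteq I$, $\xi\in X$ and $\alpha$ is a multiset. Slices let us treat one coordinate at a time.

\begin{lem}\label{lem:slices}
Assume that addition is cancellative in $S$, and let $\mu,\mu'$ be weighted families in $S^X$ with the same moments. Assume that a slice of $\mu$ and a slice of $\mu'$ have the same masses whenever they have the same moments. Then $\mu$ and $\mu'$ have the same masses.
\end{lem}
\begin{proof}
Write $\mu=(c_i,v_i)_{i\in I}$ and $\mu'=(c'_i,v'_i)_{i\in I'}$. Fix $v\in S^X$ and an enumeration $\xi_1,\xi_2,\dots$ of $X$. Let $I_n$ be the set of those $i$ such that $v_i$ agrees with $v$ on $\xi_1,\dots,\xi_n$, and define $I'_n$ likewise.

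We claim that the restrictions of $\mu$ to $I_n$ and of $\mu'$ to $I'_n$ have the same moments. This holds for $n=0$. If it holds for $n$, then for each $\alpha$ the slices given by $(I_n,\xi_{n+1},\alpha)$ and $(I'_n,\xi_{n+1},\alpha)$ have the same moments. They thus have the same mass at $v(\xi_{n+1})$, which is the claim for $n+1$.

If $X$ is finite we are done. Otherwise write $c(J)=\sum_{i\in J}c_i$, and similarly $c'(J)$. We have $c(I_n)=c'(I'_n)$ for all $n$, so cancellation gives $c(I_n\setminus I_{n+1})=c'(I'_n\setminus I'_{n+1})$. Summing over $n$, we get $c(I\setminus\bigcap_n I_n)=c'(I'\setminus\bigcap_n I'_n)$. Since $c(I)=c'(I')$, one more cancellation gives $\mu(v)=\mu'(v)$.
\end{proof}

We also need Carleman's theorem~\cite[Theorem~4.3]{Sch17}.

\begin{fact}\label{fact:carleman}
Let two positive measures on $\R$ have the same finite moments $(m_n)_{n\ge0}$. They are equal if $\sum_{n\ge1} m_{2n}^{-1/(2n)}=\infty$. They are also equal if both are carried by $\R_+$ and $\sum_{n\ge1} m_n^{-1/(2n)}=\infty$.
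\end{fact}

\section{A generic weighted $\lambda$-calculus}\label{sec:calc}

\subsection{Terms and runs}
\emph{Terms} are the finite or infinite trees given by the grammar
\[ M,N,P,Q\Coloneqq x\mid\lambda x.M\mid MN\mid \ell(M)\mid\textstyle\sum_{i\in I}c_i\cdot M_i \]
where $\ell\in\{\mathsf l,\mathsf r\}$ is a \emph{marker}, $I$ is countable and $c_i\in S$. Variables are de Bruijn indices, although we write them with names. The sum is a syntactic constructor, with $0$, $c\cdot M$ and $M+N$ as particular cases. A \emph{finite} term is a finite tree, so its sums are finite. The calculus $\Lambda_\oplus$ of~\cite{OV22} is the fragment of finite terms in which markers and sums only occur in the combination $M\oplus N\coloneqq\mathsf l(M)+\mathsf r(N)$.

There are three kinds of \emph{steps}:
\begin{align*}
\lambda\vec x.(\lambda y.P)Q_0Q_1\cdots Q_k&\to\lambda\vec x.P[Q_0/y]Q_1\cdots Q_k,\\
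\lambda\vec x.\ell(P)Q_1\cdots Q_k&\to\lambda\vec x.PQ_1\cdots Q_k&&\text{which \emph{emits} }\ell,\\
\lambda\vec x.\big(\textstyle\sum_{i}c_i\cdot P_i\big)Q_1\cdots Q_k&\to\lambda\vec x.P_iQ_1\cdots Q_k&&\text{one for each $i$, of \emph{weight} }c_i.
\end{align*}
Steps of the first two kinds have weight $1$. A term has at most one of these three shapes. If it has none, then it is a \emph{head normal form} $\lambda\vec x.yQ_1\cdots Q_k$, or else it has an infinite leftmost branch of abstractions and applications.

A \emph{spine} is a finite expression $h\Coloneqq x\mid\lambda x.h\mid\ell(h)\mid h\,\square$. We write $h(M_1,\dots,M_k)$ for the result of filling its $k$ holes from left to right. A \emph{head} is a spine of the form $\ell_1(\cdots\ell_n(\lambda\vec x.y\,\square\cdots\square)\cdots)$, with $n\geq0$.

A \emph{run} $\rho$ of $M$ is a finite sequence of steps from $M$ to a head normal form $\lambda\vec x.yM_{\rho,1}\cdots M_{\rho,k}$. The terms $M_{\rho,j}$ are its \emph{arguments}, and its weight $w(\rho)$ is the product of the weights of its steps. Its head $h_\rho$ is $\ell_1(\cdots\ell_n(\lambda\vec x.y\,\square\cdots\square)\cdots)$, where $\ell_1,\dots,\ell_n$ are the emitted markers, in order. We write $\Run_h(M)$ for the set of runs of $M$ with head $h$.

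\subsection{B\"ohm trees}
As in the probabilistic case~\cite{Lev18,DL19}, we define B\"ohm trees through their truncations. Let $\mathcal B_0=\{\bot\}$. Let $\mathcal B_{d+1}$ be the set of countable formal linear combinations of expressions $h(B_1,\dots,B_k)$, with $h$ a head and $B_1,\dots,B_k\in\mathcal B_d$. Put $\BT_0(M)=\bot$ and
\[ \BT_{d+1}(M)=\sum_{\rho\,:\,w(\rho)\ne0}w(\rho)\cdot h_\rho\big(\BT_d(M_{\rho,1}),\dots,\BT_d(M_{\rho,k})\big), \]
where $\rho$ ranges over the runs of $M$ and the coefficients of equal expressions are added. This is defined when the trees $\BT_d(M_{\rho,j})$ involved are defined and, for each $h$, the weights of the runs with head $h$ are summable. The \emph{B\"ohm tree} of $M$ is the sequence $\BT(M)=(\BT_d(M))_{d\in\N}$.

\begin{exa}\label{exa:oplus}
Let $M\in\Lambda_\oplus$. Each choice in a run is followed by the emission of a marker that identifies it, so there is at most one run with any given head. The runs of $M$ are the branches of the tree of choices at the root of the B\"ohm tree of~\cite{OV22} that end in a head normal form. Thus $\BT(M)$ is that B\"ohm tree, with each tree of choices written as the sum of these branches.
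\end{exa}

\section{Taylor expansion in a non-uniform setting}\label{sec:taylor}

\subsection{Resource terms and rigid terms}
We use the resource calculus of~\cite[Section~4.1]{OV22}, writing $\mathsf l(s)$ for $s\oplus\bullet$ and $\mathsf r(s)$ for $\bullet\oplus s$. \emph{Resource terms} and \emph{monomials} are the finite expressions
\[ s,t\Coloneqq x\mid\lambda x.s\mid\ra s\bar t\mid\ell(s),\qquad\qquad\bar t\Coloneqq[t_1,\dots,t_n], \]
where monomials are multisets. Constructors extend multilinearly to finite sums. Let $n_x(e)$ be the number of free occurrences of $x$ in an expression $e$. Then $\partial_xe\cdot[t_1,\dots,t_n]$ is the sum of the $n!$ ways to substitute the $t_i$ bijectively for these occurrences if $n=n_x(e)$, and is $0$ otherwise. The normal form is the linear operator defined by
\begin{align}
\NF(\lambda\vec x.\ra{\lambda y.s}\bar t_0\bar t_1\cdots\bar t_k)&=\NF(\lambda\vec x.\ra{\partial_ys\cdot\bar t_0}\bar t_1\cdots\bar t_k),\label{eq:nf1}\\
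\NF(\lambda\vec x.\ra{\ell(s)}\bar t_1\cdots\bar t_k)&=\ell(\NF(\lambda\vec x.\ra s\bar t_1\cdots\bar t_k)),\label{eq:nf2}\\
\NF(\lambda\vec x.\ra y\bar t_1\cdots\bar t_k)&=\lambda\vec x.\ra y\NF(\bar t_1)\cdots\NF(\bar t_k),\label{eq:nf3}
\end{align}
with $\NF$ acting elementwise on monomials. This is a recursion on size, and it computes the normal form for the confluent reduction of~\cite{OV22}.

Each resource term is uniquely of the form $h(\bar t_1,\dots,\bar t_k)$ with $h$ a spine. It is normal iff $h$ is a head and all the elements of the $\bar t_j$ are normal. Its \emph{depth} is one more than the largest depth of these elements, and is $1$ if there are none.

\emph{Rigid terms} $a,b$ are defined like resource terms, with lists $\vec b$ in place of multisets. Forgetting the order of lists gives a resource term $\|a\|$. The rigid substitution $a[\vec b/x]$ replaces the occurrences of $x$, from left to right, with the successive elements of $\vec b$. It is $0$ if the length of $\vec b$ is not $n_x(a)$. We define $\NF(a)$, which is a normal rigid term or $0$, by the equations \eqref{eq:nf1}--\eqref{eq:nf3} with rigid substitution in place of $\partial$.

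\subsection{Multiplicity coefficients}
The coefficient $m$ is given by $m(x)=1$, $m(\lambda x.s)=m(\ell(s))=m(s)$ and $m(\ra s\bar t)=m(s)m(\bar t)$, together with $m(\bar t)=\prod_i n_i!\,m(t_i)^{n_i}$ when $\bar t$ consists of distinct terms $t_i$ with multiplicities $n_i$.

Let $\Phi$ be the linear map from sums of resource expressions to sums of rigid expressions that fixes variables, commutes with abstraction, application and markers, and satisfies
\[ \Phi([t_1,\dots,t_n])=\sum_{\sigma\in\mathfrak S_n}\big(\Phi(t_{\sigma(1)}),\dots,\Phi(t_{\sigma(n)})\big). \]

\begin{lem}\label{lem:phi}
For all resource expressions $e$, monomials $\bar t$ and terms $s$,
\[ \Phi(e)=m(e)\sum_{\|a\|=e}a,\qquad\Phi(\partial_xe\cdot\bar t)=\Phi(e)[\Phi(\bar t)/x],\qquad\Phi(\NF(s))=\NF(\Phi(s)). \]
\end{lem}
\begin{proof}
The first identity follows by induction, since each enumeration of a multiset with multiplicities $n_i$ arises from $\prod_in_i!$ permutations.

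The second is proved by induction on $e$. We may assume $\bar t=[t_1,\dots,t_n]$ with $n=n_x(e)$, as both sides vanish otherwise. Variables, abstractions and markers are immediate. For $I\subseteq\{1,\dots,n\}$ write $\bar t_I=[t_i]_{i\in I}$. If $n=n_1+\dots+n_k$, then cutting a permutation into consecutive blocks gives
\begin{equation}\label{eq:blocks}
\Phi(\bar t)=\sum_{(I_1,\dots,I_k)}\Phi(\bar t_{I_1})::\cdots::\Phi(\bar t_{I_k}),
\end{equation}
where $::$ is concatenation and the sum is over the ordered partitions of $\{1,\dots,n\}$ with $|I_j|=n_j$. Let $e=[s_1,\dots,s_k]$ and $n_j=n_x(s_j)$. Then $\partial_xe\cdot\bar t$ is the sum of the $[\partial_xs_1\cdot\bar t_{I_1},\dots,\partial_xs_k\cdot\bar t_{I_k}]$ over the same partitions. By the induction hypothesis, its image under $\Phi$ is
\[ \sum_{\sigma\in\mathfrak S_k}\ \sum_{(I_1,\dots,I_k)}\big(\Phi(s_{\sigma(1)}),\dots,\Phi(s_{\sigma(k)})\big)\big[\Phi(\bar t_{I_{\sigma(1)}})::\cdots::\Phi(\bar t_{I_{\sigma(k)}})\,/\,x\big]. \]
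Applying \eqref{eq:blocks} for each $\sigma$ yields $\Phi(e)[\Phi(\bar t)/x]$. The case of an application is the same, with two blocks and no $\sigma$.

The third identity follows by induction on size along \eqref{eq:nf1}--\eqref{eq:nf3}, using the second one for \eqref{eq:nf1}.
\end{proof}

\begin{thm}[Step~\ref{s:coef}]\label{thm:coef}
Let $s$ be a resource term, $b$ a normal rigid term and $t=\|b\|$. The number $\nu(s,t)$ of rigid terms $a$ with $\|a\|=s$ and $\NF(a)=b$ depends only on $s$ and $t$, and
\[ \NF(s)_t=\frac{m(s)}{m(t)}\,\nu(s,t). \]
\end{thm}
\begin{proof}
The coefficient of $b$ in $\Phi(\NF(s))$ is $m(t)\NF(s)_t$. Its coefficient in $\NF(\Phi(s))$ is $m(s)\nu(s,t)$.
\end{proof}

For uniform $s$ one has $\nu(s,t)\le1$ by~\cite[Section~6.1]{OV22}. This fails in general: if $s=\ra{\lambda x.\ra z[x,y]}[y]$ and $t=\ra z[y,y]$, then $\nu(s,t)=2$.

We write all vectors of resource terms in the basis $(s/m(s))_s$. If $S$ has fractions, this is a rescaling. Otherwise $s/m(s)$ is a formal symbol, like a divided power. Theorem~\ref{thm:coef} says that the matrix of $\NF$ in this basis is $\nu$, whose entries are natural numbers, so that it makes sense over every semiring.

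\subsection{Taylor expansion of weighted terms}
An \emph{approximation} $\pi:a\prec M$ is a finite derivation from the rules
\begin{gather*}
\frac{}{x\prec x}\qquad\frac{a\prec M}{\lambda x.a\prec\lambda x.M}\qquad\frac{a\prec M}{\ell(a)\prec\ell(M)}\\[1ex]
\frac{a\prec M\quad b_1\prec N\ \cdots\ b_n\prec N}{\ra a(b_1,\dots,b_n)\prec MN}\qquad\frac{a\prec M_j}{a\prec\sum_ic_i\cdot M_i}\,(j).
\end{gather*}
Its weight $w(\pi)$ is the product of the scalars $c_j$ over all uses of the last rule. Put
\[ M^\circ_s=\sum_{\pi:a\prec M}w(\pi)\qquad\text{and}\qquad M^*=\sum_sM^\circ_s\,\frac s{m(s)}, \]
where $a$ is any fixed rigid term with $\|a\|=s$. Its choice is irrelevant, as premises can be permuted. For finite $M$ the first sum is finite. It is linear in sums and satisfies $(PQ)^\circ_{\ra s\bar t}=P^\circ_s\,(Q^\circ)^{\bar t}$, so $M^*$ is the usual Taylor expansion, in the form given in~\cite{Ehr10,All17}.

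For a normal rigid term $b$, let $\A(M,b)$ be the set of approximations $\pi:a\prec M$ such that $\NF(a)=b$. We say that $M$ \emph{converges} if $(w(\pi))_{\pi\in\A(M,b)}$ is summable for every $b$. Grouping approximations according to $\|a\|$, we then have, for $t=\|b\|$,
\[ \sem M_t\coloneqq\sum_{\pi\in\A(M,b)}w(\pi)=\sum_{s\,:\,\nu(s,t)\neq0}\nu(s,t)\,M^\circ_s. \]
So $\sem M_t$ depends only on $t$, and the normal form of the Taylor expansion is
\[ \NF(M^*)=\sum_t\sem M_t\,\frac t{m(t)}. \]
Over a complete semiring, every term converges. Over $\R_+$, a term converges iff its normal form, computed in $[0,\infty]$, has finite coefficients. For the finite summation, a finite term converges iff each $t$ occurs in the normal forms of only finitely many of its approximants. This is the kind of condition studied in~\cite{Vau19}.

\subsection{Taylor expansion of B\"ohm trees}
Let $B=\sum_ic_i\cdot h_i(B_{i,1},\dots,B_{i,k_i})\in\mathcal B_d$, with distinct expressions and nonzero coefficients. For normal terms of depth at most $d$ we define, by induction on $d$ and when the sums exist,
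\begin{equation}\label{eq:treeexp}
B^\circ_{h(\bar t_1,\dots,\bar t_k)}=\sum_{i\,:\,h_i=h}c_i\prod_{j=1}^k(B_{i,j}^\circ)^{\bar t_j}.
\end{equation}
We put $\BT(M)^*=\sum_t\BT_d(M)^\circ_t\;t/m(t)$, where for each $t$ we take any $d$ at least equal to its depth. The next section shows that this is well defined for convergent $M$.

\section{Normalizing the Taylor expansion}\label{sec:comm}

\subsection{Approximations and runs}
\begin{lem}\label{lem:subst}
The approximations of $P[Q/y]$ are in bijection with the tuples $(\pi,\pi_1,\dots,\pi_n)$ such that $\pi:a\prec P$, $n=n_y(a)$ and $\pi_i:b_i\prec Q$. The approximation associated with such a tuple has conclusion $a[(b_1,\dots,b_n)/y]\prec P[Q/y]$ and weight $w(\pi)\prod_iw(\pi_i)$. It has no more rules than the tuple.
\end{lem}
\begin{proof}
Each branch of a derivation for $P[Q/y]$ follows the tree $P$ until it possibly enters a substituted copy of $Q$. Replace each subderivation rooted at such a copy with the axiom $y\prec y$, and list the removed subderivations from left to right. The inverse operation grafts the $\pi_i$ on the successive axioms $y\prec y$ of $\pi$.
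\end{proof}

\begin{thm}[Step~\ref{s:bij}]\label{thm:bij}
Let $b=h(\vec b_1,\dots,\vec b_k)$ be a normal rigid term, with $\vec b_j=(b_{j,1},\dots,b_{j,n_j})$. For every term $M$ there is a bijection
\[ \A(M,b)\cong\coprod_{\rho\in\Run_h(M)}\ \prod_{j=1}^k\prod_{l=1}^{n_j}\A(M_{\rho,j},b_{j,l}) \]
such that $w(\pi)=w(\rho)\prod_{j,l}w(\pi_{j,l})$ whenever $\pi$ is mapped to $(\rho,(\pi_{j,l})_{j,l})$.
\end{thm}
\begin{proof}
Call $\pi:a\prec M$ \emph{live} if $\NF(a)\ne0$. Assume that $M$ is not a head normal form. We claim that its live approximations $\pi:a\prec M$ are in bijection with the pairs of a step $M\to M'$ and a live approximation $\pi':a'\prec M'$, in such a way that:
\begin{itemize}
\item $w(\pi)$ is $w(\pi')$ times the weight of the step;
\item $\pi'$ has fewer rules than $\pi$;
\item $\NF(a)=\ell(\NF(a'))$ if the step emits $\ell$, and $\NF(a)=\NF(a')$ otherwise.
\end{itemize}
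If $M$ has a marker or a sum in head position, then $\pi'$ is obtained by deleting the rule for that constructor. For a marker we use \eqref{eq:nf2}. For a sum, the deleted rule selects the step, and $a'=a$. If $M=\lambda\vec x.(\lambda y.P)Q_0\cdots Q_k$, then $a=\lambda\vec x.\ra{\lambda y.a_0}\vec a_0\cdots\vec a_k$. Liveness forces $\vec a_0$ to have length $n_y(a_0)$, and the claim follows from Lemma~\ref{lem:subst} and \eqref{eq:nf1}. In the remaining case, $M$ has neither approximations nor steps.

We now iterate the claim. The process stops because the number of rules decreases, and it can be reversed along any run. So the live approximations of $M$ are in bijection with the pairs of a run $\rho$ and a live approximation of its final term $\lambda\vec x.yM_{\rho,1}\cdots M_{\rho,k}$. The latter is just a list of live approximations of $M_{\rho,j}$ for each $j$. By \eqref{eq:nf3}, the normal form of $a$ is $h_\rho$ filled with the lists of their normal forms. It remains to restrict the bijection to $\NF(a)=b$.
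\end{proof}

\begin{cor}\label{cor:rec}
Let $M$ converge. Then the weights of $\Run_h(M)$ are summable for each $h$, the arguments of the runs of nonzero weight converge, and
\begin{equation}\label{eq:rec}
\sem M_{h(\bar t_1,\dots,\bar t_k)}=\sum_{\rho\in\Run_h(M),\ w(\rho)\ne0}w(\rho)\prod_{j=1}^k\sem{M_{\rho,j}}^{\bar t_j}.
\end{equation}
\end{cor}
\begin{proof}
For the first assertion, apply Theorem~\ref{thm:bij} with all lists empty. Next, take $\vec b_j=(b')$ and the other lists empty. The block of $\rho$ is then $(w(\rho)w(\pi))_{\pi\in\A(M_{\rho,j},b')}$, so the second assertion follows from (S4). To obtain \eqref{eq:rec}, group the sum according to $\rho$ and use (S3).
\end{proof}

\subsection{Commutation}
\begin{thm}\label{thm:comm}
If $M$ converges then $\BT(M)$ and $\BT(M)^*$ are defined, and $\BT(M)^*=\NF(M^*)$.
\end{thm}
\begin{proof}
We show by induction on $d$ that, for every convergent $M$, the tree $\BT_d(M)$ is defined and $\BT_d(M)^\circ_t=\sem M_t$ for all normal $t$ of depth at most $d$. There is nothing to prove for $d=0$.

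By Corollary~\ref{cor:rec} and the induction hypothesis, $\BT_{d+1}(M)$ is defined. For a term of depth at most $d+1$, we may replace $\sem{M_{\rho,j}}$ with $\BT_d(M_{\rho,j})^\circ$ in \eqref{eq:rec}. Grouping the runs according to the tuple $(\BT_d(M_{\rho,j}))_j$ then gives \eqref{eq:treeexp} for $B=\BT_{d+1}(M)$.
\end{proof}

Let $M\in\Lambda_\oplus$. By Example~\ref{exa:oplus}, Theorem~\ref{thm:bij} and induction on $b$, each set $\A(M,b)$ has at most one element, and it has one exactly when $\|b\|$ approximates the B\"ohm tree. So $M$ converges for the finite summation, and we recover the theorem of~\cite[Section~6.2]{OV22}.

\section{Recovering the B\"ohm tree}\label{sec:iso}

A set $\mathcal C$ of convergent terms is \emph{faithful} if, for all $M,N\in\mathcal C$,
\[ \NF(M^*)=\NF(N^*)\iff\BT(M)=\BT(N). \]
The implication from right to left always holds, by Theorem~\ref{thm:comm}.

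\subsection{Coefficients as moments}
Let $M$ converge and let $h$ be a head with $k$ holes. Let $X$ be the set of pairs $(j,t)$ with $1\le j\le k$ and $t$ a normal resource term. Define
\[ \mu_{M,h}=(w(\rho),v_\rho)_{\rho\in\Run_h(M),\ w(\rho)\ne0}\qquad\text{where}\quad v_\rho(j,t)=\sem{M_{\rho,j}}_t. \]
A finite multiset on $X$ is a $k$-tuple of normal monomials. Hence \eqref{eq:rec} says that $\mu_{M,h}$ is a weighted family in $S^X$ whose moments are the coefficients $\sem M_{h(\bar t_1,\dots,\bar t_k)}$.

\begin{lem}\label{lem:lift}
Let $\mathcal C$ be a set of convergent terms, closed under taking arguments of runs of nonzero weight. Assume that, for all $M,N\in\mathcal C$ and all $h$, the families $\mu_{M,h}$ and $\mu_{N,h}$ have the same masses whenever they have the same moments. Then $\mathcal C$ is faithful.
\end{lem}
\begin{proof}
We show by induction on $d$ that $\sem M=\sem N$ implies $\BT_d(M)=\BT_d(N)$, for all $M,N\in\mathcal C$. This is trivial for $d=0$. Assume it for $d$, let $\sem M=\sem N$, and fix $h$.

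By the induction hypothesis there is a single function $f$ such that, for each run $\rho$ of $M$ or of $N$ with head $h$ and nonzero weight, $f(v_\rho)$ is the tuple of the images under $\BT_d$ of the arguments of $\rho$. The coefficient of $h(B_1,\dots,B_k)$ in $\BT_{d+1}(M)$ is the sum of the masses $\mu_{M,h}(v)$ over the points $v$ with $f(v)=(B_1,\dots,B_k)$, and likewise for $N$. The two families have the same moments, hence the same masses, so these coefficients are equal.
\end{proof}

Conversely, each scalar weighted family $\mu=(c_i,v_i)_{i\in I}$ is represented by the term
\[ P_\mu=\sum_{i\in I}c_i\cdot x\,(v_i\cdot y). \]
Its approximants are the terms $\ra x(y,\dots,y)$. The one with $n$ copies of $y$ has one approximation for each $i$, of weight $c_iv_i^n$. So $P_\mu$ converges, and
\begin{equation}\label{eq:Pmu}
\NF(P_\mu^*)=\sum_{n\ge0}\Big(\sum_ic_iv_i^n\Big)\frac{\ra x[y^n]}{n!},\qquad\BT_2(P_\mu)=\sum_{v\in S}\mu(v)\cdot x\,(v\cdot y),
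\end{equation}
where $[y^n]$ consists of $n$ copies of $y$.

\begin{thm}[Step~\ref{s:mom}]\label{thm:iso}
The set of all convergent terms is faithful iff $S$ is determinate.
\end{thm}
\begin{proof}
If $S$ is determinate, Lemmas~\ref{lem:cancel} and~\ref{lem:slices} provide the hypothesis of Lemma~\ref{lem:lift}. The converse follows from \eqref{eq:Pmu}.
\end{proof}

\subsection{Finite sums}
\emph{Algebraic terms} are finite terms taken up to the module axioms and the linearity of abstraction, of markers, and of application in its function argument. They form the free $S$-module on the expressions $h(M_1,\dots,M_k)$, where $h$ is a spine and the $M_j$ are algebraic terms. Without markers, these are the terms of the algebraic $\lambda$-calculus~\cite{Vau09}. Taylor expansion respects the equations, so it is defined on algebraic terms.

\begin{thm}[Step~\ref{s:one}, finite sums]\label{thm:field}
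For a semiring $S$ with the finite summation, the following are equivalent:
\begin{enumerate}
\item\label{f:field} $S$ is a subsemiring of a field;
\item\label{f:det} $S$ is determinate;
\item\label{f:inj} Taylor expansion is injective on algebraic terms;
\item\label{f:faith} the set of convergent terms is faithful.
\end{enumerate}
The equivalence still holds if \eqref{f:inj} and \eqref{f:faith} are restricted to finite terms without markers.
\end{thm}
\begin{proof}
\eqref{f:field}$\Rightarrow$\eqref{f:det}. Two finite families with the same moments give the same value to $\sum_ic_ip(v_i)$, for each polynomial $p$ over the field. Take for $p$ a Lagrange polynomial equal to $1$ at $v$ and to $0$ at the other points of both families.

\eqref{f:det}$\Rightarrow$\eqref{f:field}. By Lemma~\ref{lem:cancel}, $S$ embeds in its ring of differences $R$. Suppose $(c-c')(v-v')=0$ in $R$, with $c,c',v,v'\in S$ and $v\ne v'$. Then $(c-c')(v^n-v'^n)=0$ for all $n\ge0$. So $((c,v),(c',v'))$ and $((c',v),(c,v'))$ have the same moments, and $c=c'$. Hence $R$ is an integral domain, and it embeds in a field.

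\eqref{f:det}$\Rightarrow$\eqref{f:inj}. We use induction on a bound $d$ for the nesting of arguments, the only term for $d=0$ being $0$. Write $M=\sum_ic_i\cdot h_i(M_{i,1},\dots,M_{i,k_i})$ in the basis above. For each spine $h$,
\[ M^\circ_{h(\bar t_1,\dots,\bar t_k)}=\sum_{i\,:\,h_i=h}c_i\prod_j(M_{i,j}^\circ)^{\bar t_j}. \]
These are the moments of the family of points $(M^\circ_{i,1},\dots,M^\circ_{i,k})$ with weights $c_i$, for $h_i=h$. If $M^*=N^*$, then by Lemmas~\ref{lem:cancel} and~\ref{lem:slices} the families of $M$ and $N$ have the same masses. By the induction hypothesis, each point determines the corresponding tuple of arguments. So $M$ and $N$ have the same coordinates in the basis.

Theorem~\ref{thm:iso} gives \eqref{f:det}$\Rightarrow$\eqref{f:faith}. Finally, each of \eqref{f:inj} and \eqref{f:faith} implies \eqref{f:det} by means of the terms $P_\mu$, which here are finite and have no markers.
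\end{proof}

Thus Taylor expansion is injective over $\N$, $\Z$, $\mathbb Q_+$, $\R_+$, $\C$ and finite fields. It is not injective over any idempotent semiring, nor over $\N\times\N$.

\subsection{Infinite sums}
\begin{prop}\label{prop:inf}
Let $K$ be a complete field with a nontrivial absolute value.
\begin{enumerate}
\item No complete semiring is determinate.
\item Neither $K$ nor $\R_+$ is determinate.
\item If $K$ is discretely valued, every closed subsemiring of its valuation ring is determinate.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The element $\omega=\sum_{n\in\N}1$ satisfies $\omega+1=\omega+0$, which contradicts Lemma~\ref{lem:cancel}.

(2) We use a classical example of lognormal type, see~\cite{Lei81}. Take a scalar $q$ with $0<|q|<1$. For $k\in\Z$ put $c_k=q^{k(k-1)/2}$ and $v_k=q^k$. Then $c_kv_k^n=q^{k(k+2n-1)/2}$ is summable in $k$. It is invariant under the involution $k\mapsto1-2n-k$, which exchanges even and odd integers. So the subfamilies indexed by even and by odd $k$ have the same moments, although they have no point in common.

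(3) Taking differences of masses, it suffices to consider a family $(c_v)_v$ in $K$ that tends to $0$, is indexed by distinct points of the valuation ring, and satisfies $\sum_vc_vp(v)=0$ for every polynomial $p$. Suppose that $c_u\ne0$.

Call $v\ne u$ \emph{bad} for $p$ if $|c_vp(v)|\ge|c_u|$. A polynomial is bounded on the valuation ring, so it has finitely many bad points. Start with $p=1$. If $p$ has bad points, let $r$ be their least distance to $u$, and multiply $p$ by $(z-v)/(u-v)$ for each bad $v$ at distance $r$. These factors equal $1$ at $u$ and have absolute value at most $1$ on the ball $|z-u|\le r$. So all the bad points of the new polynomial are at distance greater than $r$ from $u$.

Distances are at most $1$ and the valuation is discrete, so the process stops. We obtain $p$ with $p(u)=1$ and no bad point. Then $|\sum_vc_vp(v)|=|c_u|\ne0$, a contradiction.
\end{proof}

It follows that, for the terms of~\cite{OV22}, it is enough to count the choices instead of recording them. For $M\in\Lambda_\oplus$, let $M^z$ be the term over $\N[[z]]$ obtained by reading each $P\oplus Q$ as $z\cdot P+z\cdot Q$. A formal counter of this kind is also used in~\cite{DFP26}, for probabilistic programs.

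\begin{cor}
All the terms $M^z$ converge, and they form a faithful set.
\end{cor}
\begin{proof}
The term $M^z$ has at most $2^n$ runs of weight $z^n$, and their arguments are terms of the same kind. By Theorem~\ref{thm:bij} and induction on $b$, each set $\A(M^z,b)$ has finitely many elements of each weight $z^n$. So $M^z$ converges. Now apply Proposition~\ref{prop:inf}(3) with $K=\mathbb Q((z))$, and Theorem~\ref{thm:iso}.
\end{proof}

\section{Real and complex weights}\label{sec:real}

In this section $S$ is $\R_+$, $\R$ or $\C$. By Theorem~\ref{thm:iso} and Proposition~\ref{prop:inf}, the set of all convergent terms is not faithful. We determine which bounds on the coefficients restore faithfulness.

\subsection{Classes of growth}
Let $|M|$ be the term obtained by replacing each scalar of $M$ with its absolute value. It converges iff $M$ does, and $|\sem M_t|\le\sem{|M|}_t$. A \emph{context} $C$ is a normal resource term in which one monomial has been replaced with a hole. We write $C[t^n]$ for the result of filling the hole with $n$ copies of $t$.

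Fix a nondecreasing sequence $g=(g_n)_{n\ge1}$ of real numbers with $g_1\ge1$. Let $\mathcal C_g$ be the set of convergent terms $M$ such that, for each context $C$ and each normal term $t$, there is a constant $K$ with
\[ \sem{|M|}_{C[t^n]}\le(Kg_n)^n\qquad\text{for all }n\ge1. \]
No uniformity in $C$ or $t$ is required. Over $\R_+$, membership in $\mathcal C_g$ depends only on $\NF(M^*)$.

\begin{lem}\label{lem:pos}
The set $\mathcal C_g$ is faithful if $S=\R_+$ and $\sum_ng_n^{-1/2}=\infty$, or if $S=\R$ and $\sum_ng_n^{-1}=\infty$.
\end{lem}
\begin{proof}
Let $M\in\mathcal C_g$, and let $\rho$ be a run with head $h$ and nonzero weight. Applying \eqref{eq:rec} to $|M|$ gives
\[ |w(\rho)|\;\sem{|M_{\rho,j}|}_{C[t^n]}\le\sem{|M|}_{C'[t^n]}, \]
where $C'$ is $h$ with $[C]$ in its $j$-th hole and $[\,]$ in the others. Hence $M_{\rho,j}\in\mathcal C_g$.

Now consider a slice of $\mu_{M,h}$, given by a multiset $\alpha$ and a coordinate $\xi=(j,t)$. By the Cauchy--Schwarz inequality, its $n$-th absolute moment is at most
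\[ \Big(\sum_\rho|w(\rho)|\,|v_\rho^{\alpha}|^2\Big)^{1/2}\Big(\sum_\rho|w(\rho)|\,|v_\rho(\xi)|^{2n}\Big)^{1/2}. \]
By \eqref{eq:rec} for $|M|$, the first sum is finite. The second is at most $\sem{|M|}_{C[t^{2n}]}$, where $C$ is $h$ with its $j$-th hole left open and $[\,]$ in the others. So the absolute moment is at most $(Kg_{2n})^n$ for some $K$ and all $n\ge1$.

Let $M,N\in\mathcal C_g$, and take a slice of $\mu_{M,h}$ and a slice of $\mu_{N,h}$ with the same moments. View them as discrete signed measures $\sigma$ and $\tau$ on $\R$. The positive measures $\sigma^++\tau^-$ and $\tau^++\sigma^-$ have the same moments $m_n$, and $|m_n|\le(K'g_{2n})^n$ for some $K'$. If $S=\R_+$, they are carried by $\R_+$ and $m_n^{-1/(2n)}\ge(K'g_{2n})^{-1/2}$. If $S=\R$, we use $m_{2n}^{-1/(2n)}\ge(K'g_{4n})^{-1}$. As $g$ is monotone, the relevant series diverges in each case, and Fact~\ref{fact:carleman} gives $\sigma=\tau$. We conclude by Lemmas~\ref{lem:slices} and~\ref{lem:lift}.
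\end{proof}

\subsection{Counterexamples}
The next construction is the usual one for compactly supported functions in a non-quasianalytic class, see~\cite[Section~1.3]{Hor83}. We write $\sinc u=(\sin u)/u$, with $\sinc0=1$.

\begin{lem}\label{lem:neg}
Let $p\in\{1,2\}$ and assume $\sum_ng_n^{-1/p}<\infty$. There are real numbers $(c_k)_{k\in\Z}$ and a constant $K$ such that $c_0=1$ and
\[ \sum_kc_kk^n=0\quad(n\ge0),\qquad\qquad\sum_k|c_k|\,|k|^{pn}\le(Kg_n)^n\quad(n\ge1), \]
all these series being absolutely convergent. If $g$ is a computable sequence of rationals, $(c_k)$ can be taken to be a computable sequence of reals.
\end{lem}
\begin{proof}
Choose a rational $\kappa>0$ such that $\kappa\,(2+p\sum_ng_n^{-1/p})<\pi$, and put
\[ \varphi(u)=\sinc(\kappa u)^2\prod_{n\ge1}\sinc(\kappa g_n^{-1/p}u)^p,\qquad c_k=(-1)^k\varphi(k). \]
Since $\sinc(\delta u)$ is the characteristic function of the uniform law on $[-\delta,\delta]$, the function $\varphi$ is the characteristic function of a sum $Z$ of independent uniform variables. By the choice of $\kappa$, the variable $Z$ takes its values in a compact subset of $(-\pi,\pi)$. From $|\sinc u|\le\min(1,1/|u|)$ we get
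\[ |\varphi(u)|\le(\kappa|u|)^{-2-pn}g_1\cdots g_n\le(\kappa|u|)^{-2-pn}g_n^n\qquad(u\ne0,\ n\ge1). \]
As $\sum_{k\neq0}k^{-2}$ is finite, this gives the required bound. It also shows that $Z$ has a smooth density $f$, whose Fourier series
\[ 2\pi f(\theta)=\sum_k\varphi(k)e^{-ik\theta}\qquad(-\pi\le\theta\le\pi) \]
can be differentiated termwise any number of times. All the derivatives of $f$ vanish at $\theta=\pi$, hence $\sum_kc_kk^n=0$ for all $n\geq0$.

Finally, the sequence $(g_n^{-1/p})$ is nonincreasing and summable, so it is at most $A/n$ for some integer $A$. Since $0\le1-\sinc u\le u^2/6$, the product defining $\varphi(k)$ converges at a rate computable from $k$.
\end{proof}

To turn these families into finite terms we use the $\lambda$-definability of recursive functions~\cite[Chapter~6]{Bar84}.

\begin{lem}\label{lem:finite}
Let $\mu$ be a scalar weighted family over $\R_+$ whose points are natural numbers and whose masses $(\mu(v))_{v\in\N}$ form a computable sequence of reals. There is a finite term without markers, with scalars $1$ and $\frac12$ only, that converges and has the same B\"ohm tree as $P_\mu$.
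\end{lem}
\begin{proof}
Each $\mu(v)$ is the limit of a nondecreasing sequence of nonnegative dyadic rationals that starts at $0$ and is computable uniformly in $v$. Enumerating the increments gives total recursive functions $f_1,f_2,f_3$ such that
\[ \mu(v)=\sum_{n\,:\,f_3(n)=v}f_1(n)\,2^{-f_2(n)}. \]
Let $F_1,F_2,F_3$ be closed pure terms that represent them on the Church numerals $\underline n$. Let $\mathsf{succ}$ represent the successor, and let $\Theta$ be Turing's fixpoint combinator. Write $R(T,P)=T\,(\lambda u.(P+u))\,0$ with $u$ fresh, and put
\begin{align*}
G&=\lambda z.\lambda u'.\Big(R\big(F_1u',\ F_2u'\,(\lambda u.\tfrac12\cdot u)\,(x\,R(F_3u',y))\big)+z\,(\mathsf{succ}\,u')\Big),\\
Q&=\Theta\,G\,\underline0.
\end{align*}

Let $T$ be a closed pure term that is $\beta$-convertible to $\underline n$, and let $f,u$ be variables. Head reduction takes $Tfu$ to $u$ if $n=0$. Otherwise it takes $Tfu$ to $fT_1$, then $T_1$ to $fT_2$, and so on, until it takes $T_n$ to $u$. These steps are stable under substitution for $f$ and $u$. Hence $R(T,P)$ has $n$ paths of weight $1$ leading to $P$, and one that stops at the empty sum. Likewise $T(\lambda u.\frac12\cdot u)P$ has a single path to $P$, of weight $2^{-n}$.

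So the runs of $Q$ are as follows. For each $n$ there are $f_1(n)$ runs of weight $2^{-f_2(n)}$ that end in $x\,Y_n$. The term $Y_n$ has exactly $f_3(n)$ runs, each of weight $1$ and ending in $y$. Thus $\BT(Q)=\BT(P_\mu)$. By Theorem~\ref{thm:bij}, the only sums to be checked for convergence are the moments of $\mu$, which are finite.
\end{proof}

\subsection{The thresholds}
\begin{thm}[Step~\ref{s:one}, real and complex weights]\label{thm:real}
Let $g$ be nondecreasing, with $g_1\ge1$.
\begin{enumerate}
\item Over $\R_+$, the set $\mathcal C_g$ is faithful iff $\sum_ng_n^{-1/2}=\infty$.
\item Over $\R$, it is faithful iff $\sum_ng_n^{-1}=\infty$.
\item Over $\C$, it is never faithful.
\end{enumerate}
Moreover, if $g$ is a computable sequence of rationals and $\sum_ng_n^{-1/2}<\infty$, then $\mathcal C_g$ contains two finite terms without markers, with scalars $1$ and $\frac12$ only, that have the same Taylor normal form and distinct B\"ohm trees.
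\end{thm}
\begin{proof}
Sufficiency in (1) and (2) is Lemma~\ref{lem:pos}.

For necessity, apply Lemma~\ref{lem:neg} with $p=2$ over $\R_+$ and $p=1$ over $\R$. Put $\mu^\pm=(\max(\pm c_k,0),k^p)_{k\in\Z}$. These families have the same moments, and their masses at $0$ are $1$ and $0$. By \eqref{eq:Pmu}, the terms $P_{\mu^+}$ and $P_{\mu^-}$ have the same normal form and distinct B\"ohm trees. Their only approximants are the $\ra x[y^n]$, so the bound of Lemma~\ref{lem:neg} puts both terms in $\mathcal C_g$. In the computable case over $\R_+$, Lemma~\ref{lem:finite} replaces them with finite terms. These have the same normal form by Theorem~\ref{thm:comm}, so they are in $\mathcal C_g$ as well.

For (3) we use Wolff's example~\cite{Wol21}. By Vitali's covering theorem, the unit disc is, up to a null set, a disjoint union of open discs with centres $v_i$ and radii $r_i<\frac12$. By the mean value property, $\sum_ir_i^2v_i^n$ is the average of $z^n$ over the unit disc. This is $1$ for $n=0$ and $0$ otherwise. So $(r_i^2,v_i)_i$ has the same moments as the unit mass at $0$, while its own mass at $0$ is at most $\frac14$. All the absolute moments are at most $1$, so the two associated terms are in $\mathcal C_g$.
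\end{proof}

\begin{exa}
Let $M$ be a term over $\R_+$ in which the scalars of each sum add up to at most $1$. No run is a prefix of another, so the weights of the runs of $M$ add up to at most $1$. Theorem~\ref{thm:bij} then gives $\sem M_t\le1$, by induction on $t$. So $M\in\mathcal C_g$ with $g_n=1$, and we recover the injectivity theorem of~\cite{DL19}. We obtain more: any term over $\R_+$ with the same normal form as $M$, probabilistic or not, has the same B\"ohm tree.

The same conclusion holds for all the terms in $\mathcal C_g$ with $g_n=(n\log(n+2))^2$. It fails for $g_n=\lceil n^{2+\varepsilon}\rceil$, for every rational $\varepsilon>0$, and it does so already for finite terms.
\end{exa}

\end{document}
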